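\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\artanh}{artanh}
\numberwithin{equation}{section}

\begin{document}
\title{Non-uniqueness precedes glassiness: the intermediate regime for clock models and general spin systems on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On a regular tree, the free state of the Ising model loses uniqueness at one temperature and extremality at a strictly lower one. K\"ulske and Schubert asked whether such an intermediate regime exists for general clock models. We prove that the two transitions of the high-temperature state are distinct for every nearest-neighbor model with bounded interaction, on any local state space and at any degree, with an explicit bound on the gap. No symmetry or monotonicity is assumed, and the first transition may be discontinuous. For clock models we prove a converse: uniqueness and glassiness can be prescribed on any two disjoint compact sets of temperatures. States localized on a proper subset of $\Z_q$ need not have an intermediate regime, and we give the exact criterion for an antipodal pair in $\Z_4$. The method also yields an extremal Gibbs state of period at most two at every temperature, including for integer-valued gradient models. The proof replaces uniqueness by a hypercontractive inequality, which survives at the transition and forces strict contraction of entropy.
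\end{abstract}

\tableofcontents

\section{Introduction}

{\bf Two phase transitions on trees.} When the temperature is lowered, a homogeneous Gibbs state on a tree may stop being the only Gibbs measure, and it may stop being extremal. In the first case some boundary condition at infinity is felt at the root. In the second case a typical one is felt, which is called \textit{reconstruction}. For the free Ising state on the tree with $d+1$ neighbors and edge correlation $\theta$, the thresholds are $d\theta=1$ and $d\theta^2=1$ \cite{Ge11,BRZ95}; see \cite{Ly89,EKPS00} for general trees.

Beyond the second threshold the state is \textit{glassy}: its extremal decomposition has no atoms. This was shown at low temperature for the Ising model in \cite{GMRS20}, for free states of clock models in \cite{CKL23}, and for the $A$-localized states of \cite{AHKM24} by K\"ulske and Schubert \cite{KS24}. For the Potts model, Jiang and Lang \cite{JL26} showed it in the whole non-extremal region.

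\medskip
\noindent{\bf The problem of the intermediate regime.} Between the two Ising thresholds, the free state is extremal although other Gibbs measures exist. K\"ulske and Schubert \cite[Open problems]{KS24} ask whether such an \textit{intermediate regime} always exists for general clock models.

Positive answers have been obtained one model at a time, by comparing a known uniqueness threshold with a sufficient condition for extremality. Examples are the Potts, hard-core and coloring models \cite{MP03,KR17,BW04,MSW07}. The second threshold itself is known in few cases, among them the three-state and ferromagnetic four-state Potts models \cite{Sl11,OA26}. For a general clock model neither threshold is known.

If the Gibbs measure is still unique at the first transition, one can hope to obtain a gap by perturbation, in the spirit of \cite{JM04}. The difficulty lies in discontinuous transitions, which occur already for the Potts model with $q\geq3$. There uniqueness fails at the transition point, and the depth needed to forget a boundary condition diverges as that point is approached. Reconstruction can also set in discontinuously, so there is no obvious reason why the two jumps should not coincide.

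\medskip
\noindent{\bf Main results. The two transitions never coincide.} Informally, we prove the following.

\noindent$\bullet$ For every bounded nearest-neighbor interaction, a state which is the unique Gibbs measure has an explicit positive distance from all non-extremal Markov chains (Theorem \ref{thm:sep}). The bound does not depend on the size of the state space or on the rate at which boundary conditions are forgotten. This is our main result.

\noindent$\bullet$ In particular, the free state of every clock model passes through an intermediate regime before it becomes glassy. The regime can be arbitrarily short, and the phases can alternate any finite number of times (Theorem \ref{thm:clock}).

\noindent$\bullet$ Every bounded model, and every $\Z$-valued gradient model with summable transfer operator, has an extremal Gibbs state of period at most two at every temperature (Theorem \ref{thm:pure}).

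\noindent$\bullet$ For $A$-localized states with $A\neq\Z_q$ the answer depends on the potential. It is negative for the planar four-state clock model (Theorem \ref{thm:A}).

\noindent$\bullet$ If the clock potential is monotone in the distance between spins, the two transitions are distinct on every tree of finite branching number (Theorem \ref{thm:trees}).

We separate the thresholds but do not locate them.

\medskip
\noindent{\bf Proof ideas: dominance and strict contraction of entropy.} Uniqueness is not a closed condition, so we replace it by a weaker condition which is closed. Every model has a Gibbs state which maximizes the Bethe functional on the two sublattices of the tree. For finite state spaces these are the \textit{dominant phases} of Galanis, \v{S}tefankovi\v{c} and Vigoda \cite{GSV15}, who expressed the maximum as an operator norm in their work on random bipartite graphs. A unique Gibbs measure must be dominant, and dominance is a hypercontractive inequality for its edge marginal.

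By a theorem of Ahlswede and G\'acs \cite{AG76}, this inequality bounds the contraction coefficient $\eta$ of relative entropy along an edge by $1/d$. It is known that $d\eta<1$ implies extremality, see \cite{GP23} and the earlier criterion in \cite{FK09}. The two statements meet exactly at the borderline. We gain a definite margin by testing dominance against a channel which transmits the given signal slightly better than the true one. The gain is of first order in the perturbation and the cost is of second order. The resulting margin carries extremality across the first transition. To our knowledge, this strict inequality and the use of dominance to compare the two thresholds are new.

\medskip
\noindent{\bf Organization of the paper.} Section \ref{sec:prel} contains the definitions and the statements. Section \ref{sec:key} is devoted to the key Lemma \ref{lem:key}, from which Section \ref{sec:cons} derives the separation theorem and the existence of pure phases. Section \ref{sec:clock} contains the remaining results on clock models.

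\section{Mathematical preliminaries and main results}\label{sec:prel}

\subsection{Gibbs measures on trees}

\textbf{Trees.} Except in Theorem \ref{thm:trees}, $(V,E)$ is the tree in which every vertex has $d+1$ neighbors, $d\geq2$. We fix a root $\rho$, write $|x|$ for the distance from $x$ to $\rho$, and set $B_n:=\{x:|x|\leq n\}$. The parity of $x$ is that of $|x|$. Throughout,
\[ r:=\frac{d+1}{d} \]
is the exponent conjugate to $d+1$.

\medskip
\noindent\textbf{Bounded models.} A \textit{bounded model} consists of a standard Borel probability space $(S,\alpha)$ and a symmetric measurable transfer operator $Q:S\times S\to(0,\infty)$ with $\log Q$ bounded. External fields are included in $\alpha$. In a finite volume $\Lambda$, the Gibbs distribution has density proportional to $\prod Q(\sigma_x,\sigma_y)$ with respect to $\alpha^{\otimes\Lambda}$, where the product runs over the edges meeting $\Lambda$. Gibbs measures are defined by the DLR equations. A Gibbs measure is extremal if and only if it is tail-trivial \cite[Theorem 7.7]{Ge11}. We write $Qb(s):=\int Q(s,t)b(t)\,\alpha(dt)$.

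\medskip
\noindent\textbf{Markov chains.} A probability measure on $S^V$ is a \textit{Markov chain} if, given $\sigma_x$, the configurations on the components of $V\setminus\{x\}$ are independent, for every $x$. It is determined by its edge marginals. It is \textit{homogeneous} if it is invariant under all automorphisms, and has \textit{period at most two} if it is invariant under those which preserve parity.

Suppose that positive functions $a,b$ solve the boundary law equations
\begin{equation}\label{eq:bl}
a\propto(Qb)^d,\qquad b\propto(Qa)^d .
\end{equation}
On $B_n$, $n\geq1$, consider the density proportional to $\prod Q(\sigma_x,\sigma_y)\prod_{|x|=n}a(\sigma_x)$ for even $n$, and the same with $b$ for odd $n$. By \eqref{eq:bl} these measures are consistent. They define a Markov chain Gibbs measure whose marginal on an edge, from the even to the odd endpoint, has density proportional to $a(s)Q(s,t)b(t)$. It is homogeneous if $a=b$.

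We use the \textit{Kesten--Stigum bound} \cite{KeSt66,MP03}: a homogeneous finite-state chain is not extremal if its transition matrix is positive and has an eigenvalue $\lambda\neq1$ with $d\lambda^2>1$. For such chains, non-extremal and glassy mean the same, see Appendix A.

\subsection{Clock models and $A$-localized states}

A \textit{clock model} has $S=\Z_q$, uniform $\alpha$, and $Q(s,t)=e^{-\beta\overline u(s-t)}$ with $\beta\geq0$ and $\overline u$ even and non-constant. We put $U:=\max\overline u-\min\overline u$. The model is \textit{ferromagnetic} if $\overline u(0)=0$ and $u:=\min_{j\neq0}\overline u(j)>0$. The $u,U,d$-bounds of \cite{KS24} require in addition that $(d^2+1)u>dU$.

The \textit{free state} corresponds to $a=b=1$. Its transition matrix is $P_\beta(s,t)=K_\beta(t-s)$, where $K_\beta\propto e^{-\beta\overline u}$ is a probability vector. The eigenvalues are
\[ \lambda_k=\lambda_k(\beta)=\sum_{j\in\Z_q}K_\beta(j)\cos(2\pi jk/q),\qquad k\in\Z_q . \]
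We set
\[ \mathscr U:=\{\beta:\text{the Gibbs measure is unique}\},\qquad
\mathscr N:=\{\beta:\text{the free state is not extremal}\}. \]
Always $0\in\mathscr U$. For a ferromagnetic model $\lambda_1\to1$ as $\beta\to\infty$, so $\mathscr N$ contains all large $\beta$.

For a ferromagnetic model, a non-empty set $A\subset\Z_q$ and large $\beta$, there is a solution $a=b$ of \eqref{eq:bl} whose single-site marginal converges to the equidistribution on $A$ as $\beta\to\infty$, see \cite[Theorem 3.1]{AHKM24} and \cite[Proposition 1]{KS24}. The associated Gibbs measure is the \textit{$A$-localized state} $\mu_A$. The free state is the case $A=\Z_q$.

\subsection{Main results}

Let $m$ be a probability measure on $S\times S$ with marginals $\pi_0,\pi_1$, and let $R\geq1$. We call $m$ \textit{$R$-regular} if it has a density $p$ with respect to $\pi_0\otimes\pi_1$ such that $R^{-1}\leq p\leq R$.

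\begin{theorem}[Separation of the two transitions]\label{thm:sep}
Suppose that a bounded model has a unique Gibbs measure. This measure is a homogeneous Markov chain, and its edge marginal $m$ is $R$-regular for some $R\leq(\sup Q/\inf Q)^2$. For any $R$ for which $m$ is $R$-regular, every Markov chain whose edge marginals $m_e$ satisfy
\begin{equation}\label{eq:close}
\Big|\log\frac{dm_e}{dm}\Big|\leq\frac{1}{100\sqrt d\,R^4}\qquad\text{for all }e\in E
\end{equation}
is tail-trivial.

In particular, let $(\mu_z)_{z\in[0,1]}$ be homogeneous Markov chain Gibbs measures of bounded models $(S,\alpha,Q_z)$, such that the logarithmic densities of their edge marginals form a continuous path in $L^\infty(\alpha\otimes\alpha)$. If $Q_0$ has a unique Gibbs measure and $\mu_1$ is not extremal, then there is an open interval of $z$ on which $\mu_z$ is extremal and $Q_z$ has more than one Gibbs measure.
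\end{theorem}

\begin{theorem}[The free state of clock models]\label{thm:clock}
\leavevmode
\begin{enumerate}[label=\roman*)]
\item For every clock model, all $\beta\in\mathscr U$ and $\beta'\in\mathscr N$ satisfy
\[ |\beta-\beta'|>\Delta(\beta):=\frac{e^{-4\beta U}}{100\sqrt d\,U}. \]
Thus $\mathscr U$ and $\mathscr N$ have disjoint closures. If $\mathscr N\neq\emptyset$ and $\beta_g:=\inf\mathscr N$, then $\beta_g\geq\Delta(\beta_g)$, and for $\beta_g-\Delta(\beta_g)<\beta<\beta_g$ the free state is extremal and is not the only Gibbs measure.
\item Conversely, let $C_0\subset[0,\infty)$ and $C_1\subset(0,\infty)$ be disjoint compact sets. There is a ferromagnetic clock model satisfying the $u,U,d$-bounds for which $C_0\subset\mathscr U$ and $C_1\subset\mathscr N$.
\end{enumerate}
\end{theorem}

The Ising model shows that the order $d^{-1/2}$ in i) is correct. Taking $C_0=[0,1]$ and $C_1=\{1+\epsilon\}$ in ii) shows that the ratio of the two transition temperatures can be arbitrarily close to one.

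\begin{theorem}[Pure phases at every temperature]\label{thm:pure}
Consider either a bounded model, or the gradient model with $S=\Z$, counting measure $\alpha$, and $Q(s,t)=Q(s-t)$ for a positive, even and summable function $Q$. There is an extremal Gibbs measure which is a Markov chain of period at most two. If $Q$ is positive semidefinite, it can be chosen homogeneous.
\end{theorem}

This covers the $p$-SOS models $Q(j)=e^{-\beta|j|^p}$ for all $\beta,p>0$, with a homogeneous state if $p\leq2$. For constructions of homogeneous Markov chain Gibbs measures of $\Z$-valued models see \cite{HK21,AHKM24,AM26}. The point here is extremality without a strong coupling assumption.

Next let $q=4$, $A=\{0,2\}$ and $\chi(s):=(-1)^s$. For $a=b=e^{h\chi}$, equation \eqref{eq:bl} reads
\begin{equation}\label{eq:h}
h=d\artanh(\lambda_2\tanh h).
\end{equation}

\begin{theorem}[$A$-localized states]\label{thm:A}
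Consider a ferromagnetic clock model on $\Z_4$ and $A=\{0,2\}$. There is $\beta_0>0$ such that \eqref{eq:h} has a positive solution exactly for $\beta>\beta_0$. This solution is unique and analytic in $\beta$. It defines $\mu_A$ for large $\beta$, and we use it to continue $\mu_A$ to all $\beta>\beta_0$.
\begin{enumerate}[label=\roman*)]
\item If $\overline u(2)<2\overline u(1)$, then $\mu_A$ is extremal on some interval $(\beta_0,\beta_0+\epsilon)$ and glassy for large $\beta$.
\item If $\overline u(2)\geq2\overline u(1)$, then $\mu_A$ is glassy for all $\beta>\beta_0$.
\end{enumerate}
\end{theorem}

The planar potential $\overline u(j)=1-\cos(\pi j/2)$ satisfies the $u,U,d$-bounds for every $d\geq 2$ and falls under ii). So the question of \cite{KS24} has a positive answer for $A=\Z_q$ and a negative answer for general $A$.

For the last result, let $T$ be an infinite, locally finite rooted tree with branching number $\br(T)<\infty$, see \cite{LP16}. The free state on $T$ is again the Markov chain with uniform marginals and transition matrix $P_\beta$.

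\begin{theorem}[General trees]\label{thm:trees}
Suppose that $\overline u(j)$ is non-decreasing in the distance from $j$ to $0$ in $\Z_q$.
\begin{enumerate}[label=\roman*)]
\item If $\br(T)\lambda_1>1$, there is more than one Gibbs measure on $T$.
\item If $\br(T)\lambda_1\tanh(\beta U/2)<1$, the free state on $T$ is extremal.
\end{enumerate}
Hence $\mathscr U$ and $\mathscr N$ have disjoint closures on $T$. If the model is ferromagnetic and $\br(T)>1$, both conditions hold on an open interval of $\beta$.
\end{theorem}

\section{Control of entropy contraction for dominant states}\label{sec:key}

Let $\varphi(z):=z\log z-z+1$. For a probability measure $\pi$ and $f\geq0$, put
\begin{equation}\label{eq:ent}
\Ent_\pi(f):=\int f\log f\,d\pi-\pi(f)\log\pi(f)=\inf_{c>0}\int c\,\varphi(f/c)\,d\pi .
\end{equation}
If $\pi(f)=1$, this is the relative entropy $D(f\pi\|\pi)$, and Pinsker's inequality gives $\|f-1\|_{L^1(\pi)}^2\leq2\Ent_\pi(f)$.

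\begin{definition}
Let $(\sigma,\sigma')$ have law $m$ with marginals $\pi_0,\pi_1$, and let $Pf(t):=\mathbb E[f(\sigma)\,|\,\sigma'=t]$. The \emph{contraction coefficient} $\eta(m)$ is the smallest $\eta$ such that
\[ \Ent_{\pi_1}(Pf)\leq\eta\,\Ent_{\pi_0}(f) \]
for all $f\geq0$ of finite entropy, and such that the same holds with the two coordinates exchanged. We call $m$ \emph{dominant} if
\begin{equation}\label{eq:dom}
\int f(s)g(t)\,m(ds,dt)\leq\|f\|_{L^r(\pi_0)}\|g\|_{L^r(\pi_1)}\qquad\text{for all }f,g\geq0 .
\end{equation}
\end{definition}

\begin{lemma}[Key lemma]\label{lem:key}
\leavevmode
\begin{enumerate}[label=\alph*)]
\item Each model of Theorem \ref{thm:pure} has a solution of \eqref{eq:bl} with $a,b\in L^r(\alpha)$ whose edge marginal is dominant. If $Q$ is positive semidefinite, one can take $a=b$.
\item If $m$ is dominant, then $\eta(m)\leq1/d$. If $m$ is also $R$-regular, then
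\[ d\,\eta(m)\leq\Big(1+\frac1{12R^2}\Big)^{-1}. \]
\item If $m$ is $R$-regular and $|\log(dm'/dm)|\leq\delta$, then
\[ \sqrt{\eta(m')}\leq e^{\delta}\Big(\sqrt{\eta(m)}+\sqrt2\,(e^{2\delta}-1)R^{3/2}\Big). \]
\end{enumerate}
\end{lemma}

\textbf{Outline of the proof.} The three parts are proved in the next three subsections. The hypotheses of b) and c) are symmetric in the two coordinates, so it suffices there to treat one direction.

\subsection{Construction of a maximizer}

Norms and scalar products without a specified measure refer to $\alpha$. Following \cite{GSV15}, let
\[ N:=\sup_{\|b\|_r=1}\|Qb\|_{d+1}=\sup_{\|a\|_r=\|b\|_r=1}\langle a,Qb\rangle . \]
We first show that the supremum is attained. Let $b_n\geq0$ be a maximizing sequence.

For a bounded model, pass to a subsequence converging weakly in $L^r$ to some $b\geq0$. Then $Qb_n\to Qb$ pointwise and boundedly. Hence $\|Qb\|_{d+1}=N$, and $\|b\|_r\leq1$ must be an equality.

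For the gradient model,
\[ \|Qb_n\|_{d+1}\leq\|Q\|_1\|b_n\|_{d+1}\leq\|Q\|_1\|b_n\|_\infty^{1-1/d}. \]
Thus $N<\infty$, and after translations we may assume $\inf_n b_n(0)>0$. Pass to a pointwise limit $b$ and put $z:=\|b\|_r^r\in(0,1]$. By dominated convergence $Qb_n\to Qb$ pointwise. The Brezis--Lieb lemma \cite{BL83} states that $\|g_n\|_k^k=\|g\|_k^k+\|g_n-g\|_k^k+o(1)$ if $g_n$ is bounded in $L^k$ and converges pointwise to $g$. Applied to $b_n$ and to $Qb_n$, it gives
\[ N^{d+1}\leq N^{d+1}\big(z^d+(1-z)^d\big). \]
Since $d\geq2$, this forces $z=1$. So $b_n\to b$ in $\ell^r$, and $b$ is a maximizer.

In both cases put $a:=(Qb/N)^d$. Then $\|a\|_r=1$ and
\[ N=\langle a,Qb\rangle=\langle Qa,b\rangle\leq\|Qa\|_{d+1}\leq N . \]
Equality in H\"older's inequality gives $b=(Qa/N)^d$ almost everywhere, and we take this version of $b$. Thus $a,b$ are positive and solve \eqref{eq:bl}. The edge marginal $m$ has density $a(s)Q(s,t)b(t)/N$, and its marginals have densities $a^r$ and $b^r$. For $f,g\geq0$,
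\[ \int f(s)g(t)\,m(ds,dt)=\frac{\langle af,Q(bg)\rangle}{N}\leq\|af\|_r\|bg\|_r=\|f\|_{L^r(\pi_0)}\|g\|_{L^r(\pi_1)} , \]
so $m$ is dominant. If $Q$ is positive semidefinite, then $N^2\leq\langle a,Qa\rangle\langle b,Qb\rangle$, and both factors are at most $N$. Hence $\langle b,Qb\rangle=N$, and equality in H\"older's inequality gives $b=a$. This proves a).\qed

\subsection{Strict contraction}

Let $m$ be dominant. Let $\nu\ll m$ be a probability measure whose marginals have densities $f,G$ of finite entropy with respect to $\pi_0,\pi_1$. The function $\psi(s,t):=f(s)^{1/r}G(t)^{1/r}$ has $m$-integral at most one by \eqref{eq:dom}. Jensen's inequality gives $\int\log\psi\,d\nu\leq D(\nu\|m)+\log\int\psi\,dm$, and therefore
\begin{equation}\label{eq:entineq}
d\,\big(\Ent_{\pi_0}(f)+\Ent_{\pi_1}(G)\big)\leq(d+1)\,D(\nu\|m).
\end{equation}

Fix a probability density $f$ of finite entropy and put $F:=Pf$. The measure $\nu=f(s)\,m(ds,dt)$ has $G=F$ and $D(\nu\|m)=\Ent_{\pi_0}(f)$. So \eqref{eq:entineq} gives $d\Ent_{\pi_1}(F)\leq\Ent_{\pi_0}(f)$, which is the bound of \cite{AG76}.

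Now let $m$ be $R$-regular with density $p$. Then $R^{-1}\leq F\leq R$. For $0<\tau<R^{-1}$ define
\[ p_\tau(s,t):=p(s,t)+\tau\,(F(t)-1),\qquad \nu:=f(s)\,p_\tau(s,t)\,\pi_0(ds)\pi_1(dt). \]
For $\pi_0$-almost every $s$, the function $p_\tau(s,\cdot)$ is a positive probability density. The marginals of $\nu$ have densities $f$ and $G=F+\tau(F-1)$.

\textit{The gain.} Since $F=(G+\tau)/(1+\tau)$ and $\varphi$ is convex with $\varphi(1)=0$,
\begin{equation}\label{eq:gain}
\Ent_{\pi_1}(G)\geq(1+\tau)\Ent_{\pi_1}(F).
\end{equation}

\textit{The cost.} Using $\log z\leq z-1$, and then $\varphi(z)\geq(z-1)^2/(2R)$ on $[0,R]$, we get
\[ \int p_\tau\log\frac{p_\tau}{p}\,d\pi_1\leq\int\frac{(p_\tau-p)^2}{p}\,d\pi_1\leq\tau^2R\int(F-1)^2\,d\pi_1\leq2\tau^2R^2\Ent_{\pi_1}(F). \]
Integrating against $f\,d\pi_0$ yields
\begin{equation}\label{eq:cost}
D(\nu\|m)\leq\Ent_{\pi_0}(f)+2\tau^2R^2\Ent_{\pi_1}(F).
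\end{equation}
Insert \eqref{eq:gain} and \eqref{eq:cost} into \eqref{eq:entineq} and use $2(d+1)\leq3d$. This gives
\[ \Ent_{\pi_0}(f)\geq d\,(1+\tau-3R^2\tau^2)\Ent_{\pi_1}(F). \]
The choice $\tau=1/(6R^2)$ proves b).\qed

\subsection{Stability of the contraction coefficient}

Let $\pi_0',\pi_1',P'$ belong to $m'$, and put $\epsilon:=e^{2\delta}-1$. The densities $d\pi_i'/d\pi_i$ lie in $[e^{-\delta},e^\delta]$. Moreover $P'f(t)=\int f(s)\tilde p(s,t)\,\pi_0(ds)$, where $\tilde p(\cdot,t)$ is a probability density with $e^{-2\delta}\leq\tilde p/p\leq e^{2\delta}$.

Let $f\geq0$ have finite entropy. By homogeneity assume $\pi_0(f)=1$, and write $\mathcal E:=\Ent_{\pi_0}(f)$, $F:=Pf$ and $h:=P'f-F$. By Pinsker's inequality,
\[ |h|=\Big|\int(f-1)(\tilde p-p)\,d\pi_0\Big|\leq\epsilon R\sqrt{2\mathcal E}. \]
Since $|\log z|\leq|z-1|/\sqrt z$ and $F\geq R^{-1}$, it also gives
\[ \int|\log F|\,d\pi_1\leq\sqrt{2R\Ent_{\pi_1}(F)}\leq\sqrt{2R\,\eta(m)\,\mathcal E}. \]
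Furthermore,
\[ \varphi(F+h)=\varphi(F)+h\log F+F\varphi(1+h/F)\leq\varphi(F)+h\log F+h^2/F . \]
Combining the three displays,
\[ \int\varphi(P'f)\,d\pi_1\leq\Big(\eta(m)+2\epsilon R^{3/2}\sqrt{\eta(m)}+2\epsilon^2R^3\Big)\mathcal E\leq\Big(\sqrt{\eta(m)}+\sqrt2\,\epsilon R^{3/2}\Big)^2\mathcal E . \]
We change the reference measures as in \cite{HS87}. The integrand in \eqref{eq:ent} is non-negative, so $\Ent_{\pi_1'}(P'f)\leq e^\delta\int\varphi(P'f)\,d\pi_1$ and $\mathcal E\leq e^\delta\Ent_{\pi_0'}(f)$. This proves c).\qed

\section{Consequences: separation of the transitions and pure phases}\label{sec:cons}

\subsection{From contraction to extremality}

Consider a Markov chain. For $x\neq\rho$ and $n\geq0$, let $Y_x^n$ be the family of spins in the subtree of $x$ at distance at least $n$ from $x$. Write $I$ for mutual information and $I_n(x):=I(\sigma_x;Y_x^n)$. Let $c_1,\dots,c_d$ be the children of $x$. Given $\sigma_x$, the families $Y_{c_j}^n$ are independent. If the informations $I(\sigma_x;\sigma_{c_j})$ are finite, the chain rule therefore gives
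\begin{equation}\label{eq:chain}
I_{n+1}(x)=\sum_{j=1}^dI(\sigma_x;Y_{c_j}^n)-\sum_{j=2}^dI\big(Y_{c_j}^n;(Y_{c_1}^n,\dots,Y_{c_{j-1}}^n)\big).
\end{equation}
If $f$ is the conditional density of $\sigma_c$ given $Y_c^n$ with respect to its marginal, then that of $\sigma_x$ is $Pf$. Averaging over $Y_c^n$ gives
\begin{equation}\label{eq:sdpi}
I(\sigma_x;Y_c^n)\leq\eta(m_{\{x,c\}})\,I_n(c)\qquad\text{whenever }I_n(c)<\infty .
\end{equation}
The next lemma is an inhomogeneous form of the criterion in \cite{GP23}.

\begin{lemma}\label{lem:info}
Suppose that all edge marginals of a Markov chain are $R'$-regular and satisfy $\eta(m_e)\leq\eta$, where $R'<\infty$ and $d\eta<1$. Then the chain is tail-trivial.
\end{lemma}

\begin{proof}
We have $I(\sigma_x;Y_c^0)=I(\sigma_x;\sigma_c)\leq\log R'$. By \eqref{eq:chain} and \eqref{eq:sdpi}, $I_n(x)\leq(d\eta)^{n-1}d\log R'$ for $n\geq1$. Let $k\geq1$. Given $\sigma_{B_k}$, the families $Y_x^n$ with $|x|=k$ are independent, and the law of each depends only on $\sigma_x$. Hence
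\[ I\big(\sigma_{B_k};\sigma_{V\setminus B_{k+n-1}}\big)\leq\sum_{|x|=k}I_n(x)\longrightarrow0 . \]
So the tail $\sigma$-algebra is independent of every $\sigma_{B_k}$, and is therefore trivial.
\end{proof}

\subsection{The intermediate regime}

\begin{proof}[Proof of Theorem \ref{thm:sep}]
The unique Gibbs measure is the Markov chain of Lemma \ref{lem:key} a), so $m$ is dominant. By uniqueness it is homogeneous. The density of $m$ with respect to the product of its marginals is
\[ p(s,t)=\frac{Q(s,t)\,\langle a,Qb\rangle}{Qb(s)\,Qa(t)} , \]
which gives the stated bound on $R$.

Let $\delta:=1/(100\sqrt d\,R^4)$, so that $\delta\leq0.0071\,R^{-2}$. Since $(1+z)^{-1/2}\leq1-\frac{15}{32}z$ for $0\leq z\leq\frac1{12}$, part b) gives $\sqrt{d\eta(m)}\leq1-0.039\,R^{-2}$. Also $\sqrt2\,(e^{2\delta}-1)\leq2.9\,\delta$. Under \eqref{eq:close}, part c) now gives
\[ \sqrt{d\,\eta(m_e)}\leq e^\delta\big(1-0.039\,R^{-2}+0.029\,R^{-2}\big)\leq e^{-0.002\,R^{-2}}<1 . \]
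Each $m_e$ is $e^{3\delta}R$-regular, so Lemma \ref{lem:info} proves tail-triviality.

For the last assertion, let $z_*$ be the supremum of those $z$ for which $Q_z$ has a unique Gibbs measure. The path is bounded in $L^\infty$, so all its edge marginals are $R$-regular with one $R$. By uniform continuity and the first part, $\mu_z$ is extremal for all $z$ in a neighborhood of $z_*$. Hence $z_*<1$, and a short interval $(z_*,z_*+\epsilon)$ has both properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clock} i)]
The edge marginal $m_\beta(s,t)=K_\beta(t-s)/q$ of the free state is $e^{\beta U}$-regular. Since $|\partial_\beta\log K_\beta|\leq U$, we have $|\log(m_{\beta'}/m_\beta)|\leq U|\beta-\beta'|$. The first claim now follows from Theorem \ref{thm:sep}. As $\Delta$ is decreasing, every $\beta\in\mathscr U\cap[0,\beta_g]$, including $\beta=0$, satisfies $\beta\leq\beta_g-\Delta(\beta_g)$. This gives the remaining claims.
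\end{proof}

If the Gibbs measure is unique at the first transition itself, we can also identify all pure states just beyond it.

\begin{corollary}
Consider a clock model and $\beta_*\in\mathscr U$. For $\beta$ close enough to $\beta_*$, a Gibbs measure is extremal if and only if it is a Markov chain.
\end{corollary}

\begin{proof}
Extremal Gibbs measures are Markov chains \cite[Theorem 12.6]{Ge11}. For the converse, take $m=m_{\beta_*}$ and $R=e^{\beta_*U}$. By uniqueness and compactness, there is a finite neighborhood of an edge $e$ in which the Gibbs distribution at $\beta_*$ satisfies \eqref{eq:close} on $e$ with half the bound, for every boundary condition. By continuity it satisfies \eqref{eq:close} for $\beta$ near $\beta_*$. By the DLR equations and edge-transitivity, every Gibbs measure at such $\beta$ satisfies \eqref{eq:close} on all edges. Now apply Theorem \ref{thm:sep}.
\end{proof}

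\subsection{Pure phases}

\begin{proof}[Proof of Theorem \ref{thm:pure}]
Let $\mu$ be the chain of Lemma \ref{lem:key} a). For a bounded model its edge marginal is $R$-regular for some $R$, so Lemma \ref{lem:key} b) and Lemma \ref{lem:info} show that $\mu$ is extremal.

For the gradient model we only know $\eta(m)\leq1/d$, and we use the negative term in \eqref{eq:chain}. Since $\pi_0^{1/d}\propto(Qb)^r$ is summable, $\pi_0$ has finite Shannon entropy, and likewise $\pi_1$. So all $I_n(x)$ are finite. They depend only on $n$ and the parity of $x$, and \eqref{eq:chain} and \eqref{eq:sdpi} give
\[ I_{n+1}(x)\leq I_n(c_1)-I(Y_{c_1}^n;Y_{c_2}^n). \]
Summing over both parities and over $n$ shows that $I(Y_{c_1}^n;Y_{c_2}^n)\to0$. Hence the tail $\sigma$-algebras of the subtrees of $c_1$ and $c_2$ are independent. For an event $C$ in the first and its copy $C'$ in the second,
\[ \mu(C)^2=\mu(C\cap C')=\mu\big(\mu(C\,|\,\sigma_x)^2\big). \]
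Thus $C$ is independent of $\sigma_x$.

By backward martingale convergence, for every $s$ and every child $c$ of $x$, the total variation distance between the law of $Y_c^n$ given $\sigma_x=s$ and its unconditional law tends to zero. Given $\sigma_{B_k}$, $k\geq1$, the finitely many subtrees outside $B_k$ are independent. So the conditional probability of a tail event does not depend on the value of $\sigma_{B_k}$. Therefore $\mu$ is tail-trivial.
\end{proof}

\section{Phase diagrams of clock models}\label{sec:clock}

\subsection{Prescribing the two phases}

\begin{proof}[Proof of Theorem \ref{thm:clock} ii)]
We build a model on a large even cycle in which only the parity of the spin is transmitted appreciably, with a strength that is a prescribed function of $\beta$. Fix $B$ with $C_0\cup C_1\subset[0,B]$.

\textit{Step 1: two energy distributions.} Put $z(\beta):=(1+e^\beta)^{-1}$. Choose a continuous $g:[0,1]\to[1,10]$ such that $g(z(\beta))$ equals $1$ on $C_0\cup\{0\}$ and $10$ on $C_1$. On $\{0,\dots,n\}$ define the probability vectors
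\[ w_-(\ell):=2^{-n}\binom n\ell,\qquad w_+(\ell)\propto g(\ell/n)\,w_-(\ell), \]
and let $Z_\pm(\beta):=\sum_\ell w_\pm(\ell)e^{-\beta\ell}$. Then $Z_+/Z_-=g_n(z(\beta))/g_n(1/2)$, where $g_n$ is the $n$-th Bernstein polynomial of $g$. Since $g_n\to g$ uniformly, we can fix $n\geq1$ such that $\theta:=(Z_+-Z_-)/(Z_++Z_-)$ satisfies
\begin{equation}\label{eq:theta}
|\theta|<\frac1{2d}\ \text{ on }C_0,\qquad\theta>\frac34\ \text{ on }C_1 .
\end{equation}

\textit{Step 2: the potential.} Let $q$ be even. Choose $\ell_1,\dots,\ell_{q/2}$ independently, with law $w_+$ for even indices and $w_-$ for odd indices. Put $\ell_{-j}:=\ell_j$, $\overline u(0):=0$ and $\overline u(j):=n+\ell_j$ for $j\neq0$. Then $u\geq n$ and $U\leq2n$, so the $u,U,d$-bounds hold. The variables
\[ X_{k,\ell}:=\frac1q\sum_{j\neq0}\mathbf 1_{\ell_j=\ell}\cos(2\pi jk/q) \]
have expectation
\[ \frac{w_+(\ell)+w_-(\ell)}2\,\mathbf 1_{k=0}+\frac{w_+(\ell)-w_-(\ell)}2\,\mathbf 1_{k=q/2}+O(1/q). \]
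By Hoeffding's inequality, each deviates from its expectation by more than $q^{-1/4}$ with probability at most $2e^{-\sqrt q}$. For every large even $q$ we can thus fix a realization in which none of these $q(n+1)$ deviations occurs. Now $\lambda_k$ is the quotient of $q^{-1}+\sum_\ell e^{-\beta(n+\ell)}X_{k,\ell}$ and the same expression for $k=0$. Therefore, uniformly in $\beta\in[0,B]$ as $q\to\infty$,
\begin{equation}\label{eq:spec}
\lambda_{q/2}\to\theta,\qquad\epsilon_q:=\max_{k\neq0,q/2}|\lambda_k|\to0 .
\end{equation}
By \eqref{eq:theta} and the Kesten--Stigum bound, $C_1\subset\mathscr N$ for large $q$.

\textit{Step 3: uniqueness on $C_0$.} Fix a boundary condition outside a large ball. For $x\neq\rho$, let $f_x$ be the density of $\sigma_x$, with respect to the uniform measure $\alpha$, under the Gibbs distribution on the subtree of $x$. Then
\[ f_x=\Pi(P_\beta f_{c_1},\dots,P_\beta f_{c_d}),\qquad\Pi(F_1,\dots,F_d):=\frac{F_1\cdots F_d}{\alpha(F_1\cdots F_d)} . \]
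The functions $P_\beta f_c$ take values in $[R^{-1},R]$ with $R:=e^{2nB}$. So do their conditional expectations given the parity $\chi(s)=(-1)^s$, which are $G_c:=1+\lambda_{q/2}\langle f_c,\chi\rangle\chi$. By Parseval's identity, $\|P_\beta f_c-G_c\|_2\leq\epsilon_q\|f_c-1\|_2$.

On $[R^{-1},R]$-valued functions, $\Pi$ is Lipschitz from the maximum of the $L^2(\alpha)$-norms to $L^2(\alpha)$. Its Lipschitz constant $L$ depends on $R$ and $d$, but not on $q$. Moreover,
\[ \Pi(G_{c_1},\dots,G_{c_d})=1+\chi\tanh\sum_j\artanh\big(\lambda_{q/2}\langle f_{c_j},\chi\rangle\big). \]
Using $|\tanh\sum_j z_j|\leq\sum_j|\tanh z_j|$ and $|\langle f_c,\chi\rangle|\leq\|f_c-1\|_2$, we obtain
\[ \|f_x-1\|_2\leq\big(d|\lambda_{q/2}|+L\epsilon_q\big)\max_j\|f_{c_j}-1\|_2 . \]
By \eqref{eq:theta} and \eqref{eq:spec}, the prefactor is less than one on $C_0$ for large $q$. Then $f_x\to1$ as the ball grows, uniformly in the boundary condition. The marginal on $B_k$ is proportional to $\prod Q(\sigma_x,\sigma_y)\prod_{|x|=k}f_x(\sigma_x)$, so it converges to that of the free state. Hence $C_0\subset\mathscr U$.
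\end{proof}

\subsection{$A$-localized states on $\Z_4$}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Put $y_j:=e^{-\beta\overline u(j)}$ and $Z:=1+2y_1+y_2$. Then
\begin{equation}\label{eq:z4}
\lambda_1=\lambda_3=\frac{1-y_2}{Z},\qquad\lambda_2=\frac{1-2y_1+y_2}{Z},\qquad\lambda_2-\lambda_1^2=\frac{4(y_2-y_1^2)}{Z^2}.
\end{equation}

\textit{The branch.} Equation \eqref{eq:h} is the fixed point equation of the Ising model. It has a positive solution if and only if $d\lambda_2>1$. This solution is unique, is analytic in $\lambda_2$, and tends to zero as $d\lambda_2\downarrow1$. The condition $d\lambda_2>1$ means $(1+y_2)/(2y_1)>(d+1)/(d-1)$. The left side is convex in $\beta$, equals one at $\beta=0$ and tends to infinity. So the condition holds on a half-line $(\beta_0,\infty)$, and $\lambda_2(\beta_0)=1/d$.

To identify the branch with $\mu_A$, regard $Q$ as a matrix with unit diagonal. Scale the boundary law of $\mu_A$ as $a=v^d$ with $v=Qv^d$. The single-site marginal is proportional to $v^{d+1}$, so $v/\max v\to\mathbf 1_A$ as $\beta\to\infty$. Since $Q\to\mathrm{Id}$, the equation then gives $v\to\mathbf 1_A$. At $(Q,v)=(\mathrm{Id},\mathbf 1_A)$, the map $v\mapsto v-Qv^d$ has the invertible derivative $\mathrm{Id}-d\,\mathrm{diag}(\mathbf 1_A)$. So for large $\beta$ there is only one solution near $\mathbf 1_A$. It must be invariant under $s\mapsto s+2$, and hence $a\propto e^{h\chi}$ with $h>0$.

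\textit{Non-extremality.} The transition matrix $Q(s,t)a(t)/Qa(s)$ of $\mu_A$ has the eigenvector $(1,0,-1,0)$, with eigenvalue
\[ \lambda_A=\frac{1-y_2}{1+y_2+2y_1e^{-2h}}>\lambda_1>0 . \]
Thus $d\lambda_A^2>1$ for large $\beta$. If $\overline u(2)\geq2\overline u(1)$, then \eqref{eq:z4} gives $d\lambda_A^2>d\lambda_1^2\geq d\lambda_2>1$ for all $\beta>\beta_0$. The Kesten--Stigum bound proves ii) and the second claim of i).

\textit{Extremality.} Let $\overline u(2)<2\overline u(1)$ and $\theta:=d^{-1/2}$. By \eqref{eq:z4}, $w:=\lambda_1(\beta_0)/\theta$ lies in $(0,1)$. On $\{-1,1\}^n$ with the uniform measure, let $T_\theta$ be the operator which keeps each coordinate independently with probability $(1+\theta)/2$ and flips it otherwise. It satisfies $\Ent(T_\theta f)\leq\theta^2\Ent(f)$ for all $n$ and all $\theta\in[0,1]$ \cite{Gr75,AG76}.

Identify the cycle $\Z_4$ with the square $\{-1,1\}^2$. Comparing eigenvalues gives
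\[ P_{\beta_0}=wT_\theta+(1-w)P'',\qquad P''(s,t):=\tfrac14\big(1+\chi(s)\chi(t)/d\big). \]
The operator $P''$ is the conditional expectation given $\chi$ followed by $T_{1/d}$ on $\{-1,1\}$. It therefore contracts entropy by the factor $d^{-2}$. By convexity of the entropy,
\[ \eta(m_{\beta_0})\leq\frac wd+\frac{1-w}{d^2}<\frac1d . \]
As $\beta\downarrow\beta_0$, the edge marginal of $\mu_A$ converges to $m_{\beta_0}$. Lemma \ref{lem:key} c) and Lemma \ref{lem:info} complete the proof.
\end{proof}

\subsection{General trees}

We use two descriptions of the branching number \cite[Chapter 3]{LP16}. If $\kappa\br(T)<1$, there are finite cutsets $W$ separating $\rho$ from infinity with $\sum_{x\in W}\kappa^{|x|}$ arbitrarily small. If $\kappa\br(T)>1$, there is a flow $w\geq0$ with $w(\rho)>0$ and $w(x)\leq\kappa^{|x|}$. Here a flow satisfies $w(x)=\sum_cw(c)$, the sum running over the children of $x$.

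Part i) follows the linearization method of \cite{Ly89,PS99}. Part ii) uses the Ising variables embedded by reflections \cite{Wo89}. For the Potts model it reduces to the bound of \cite{MP03}.

\begin{proof}[Proof of Theorem \ref{thm:trees} i)]
We work in $\R^{\Z_q}$ modulo constants, with the Euclidean quotient norm. Let $\lambda$ be an eigenvalue of $P_\beta$ of largest modulus on this space, and $e$ a corresponding unit eigenvector. Choose $\zeta\in(0,1)$ with $\zeta|\lambda|\br(T)>1$, and a flow with $w(x)\leq(\zeta|\lambda|)^{|x|}$. The map $\Phi(\xi):=\log P_\beta e^\xi$ satisfies $\|\Phi(\xi)-P_\beta\xi\|\leq C\|\xi\|^2$ for $\|\xi\|\leq1$.

For small $\tau>0$, put $\xi_x^0:=\tau w(x)\lambda^{-|x|}e$ and $h_x:=\|\xi_x^0\|\leq\tau\zeta^{|x|}$. Impose the fields $\xi_x:=\xi_x^0$ on level $n$, and define $\xi_x:=\sum_c\Phi(\xi_c)$ for $|x|<n$. The root marginal of the resulting measure on $B_n$ is proportional to $e^{\xi_\rho}$.

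We claim that $\|\xi_x-\xi_x^0\|\leq\frac12h_x\zeta^{|x|}$. Assume this for the children of $x$, so that $\|\xi_c\|\leq2h_c\leq1$. Since $\sum_cP_\beta\xi_c^0=\xi_x^0$ and $\sum_ch_c=h_x/|\lambda|$,
\[ \|\xi_x-\xi_x^0\|\leq\sum_c\Big(\frac{|\lambda|}2h_c\zeta^{|c|}+4Ch_c^2\Big)\leq h_x\zeta^{|x|+1}\Big(\frac12+\frac{4C\tau}{|\lambda|}\Big). \]
This proves the claim for $\tau$ small, independently of $n$. Thus $h_\rho/2\leq\|\xi_\rho\|\leq3h_\rho/2$ for all $n$. Any limit point of these measures is a Gibbs measure with non-uniform root marginal, so it differs from the free state.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trees} ii)]
The squared Hellinger distance $H(M,M'):=1-\int\sqrt{dM\,dM'}$ is jointly convex, at most one, and subadditive on product measures. For $|\theta|\leq1$ put $M_\theta:=\frac{1+\theta}2M+\frac{1-\theta}2M'$ and $z:=dM/dM_0-1$. By convexity of $y\mapsto1-\sqrt{1-y}$,
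\begin{equation}\label{eq:hell}
H(M_\theta,M_{-\theta})=\int\big(1-\sqrt{1-\theta^2z^2}\big)\,dM_0\leq\theta^2H(M,M').
\end{equation}
Fix $n$. Let $M_x^s$ be the law, given $\sigma_x=s$, of the spins on level $n$ in the subtree of $x$. Set
\[ J_x:=\max_{s\neq s'}\frac{H(M_x^s,M_x^{s'})}{|\sin(\pi(s-s')/q)|}\leq\frac1{\sin(\pi/q)} . \]

Fix $s\neq s'$ and let $\bar t:=s+s'-t$ be the reflection which exchanges them. Choose $o\in\frac12\Z$ with $2o\equiv s+s'$ modulo $q$ such that $\psi(t):=\sin(2\pi(t-o)/q)$ is positive at $s$. Then $\psi(\bar t)=-\psi(t)$ and $|\psi(t)|=|\sin(\pi(t-\bar t)/q)|$. In particular, $\psi$ vanishes exactly at the fixed points of the reflection. Moreover,
\[ \cos(2\pi(t-s)/q)-\cos(2\pi(t-s')/q)=2\psi(s)\psi(t), \]
so every $t$ with $\psi(t)>0$ is closer to $s$ than to $s'$. For such $t$, put $k_t:=K_\beta(t-s)+K_\beta(t-s')$. Monotonicity of $\overline u$ gives
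\[ \theta_t:=\frac{K_\beta(t-s)-K_\beta(t-s')}{k_t}\in\big[0,\tanh(\beta U/2)\big]. \]
For a child $c$ of $x$, group the values of $\sigma_c$ into the orbits $\{t,\bar t\}$. Each orbit has the same probability given $\sigma_x=s$ and given $\sigma_x=s'$. Joint convexity and \eqref{eq:hell} yield
\[ H\Big(\sum_tK_\beta(t-s)M_c^t,\ \sum_tK_\beta(t-s')M_c^t\Big)\leq\sum_{t:\,\psi(t)>0}k_t\theta_t^2\,\psi(t)\,J_c . \]
On the other hand,
\[ \sum_{t:\,\psi(t)>0}k_t\theta_t\psi(t)=\sum_tK_\beta(t-s)\psi(t)=\lambda_1\psi(s). \]
With $\kappa:=\lambda_1\tanh(\beta U/2)$, subadditivity now gives $J_x\leq\kappa\sum_cJ_c$.

Iterating down to a finite cutset $W$ shows that $J_\rho\leq\sum_{x\in W}\kappa^{|x|}/\sin(\pi/q)$ for all large $n$. Hence $J_\rho\to0$ as $n\to\infty$. The same argument in subtrees gives $J_x\to0$ for every $x$. So the laws of level $n$ given any two configurations on $B_k$ merge in total variation, and the free state is tail-trivial.

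Finally, i) implies $\br(T)\lambda_1\leq1$ on the closure of $\mathscr U$, so ii) applies on a neighborhood of this closure. If the model is ferromagnetic and $\br(T)>1$, there is a largest $\beta$ with $\br(T)\lambda_1=1$, and both conditions hold immediately above it.
\end{proof}

\section*{Open problems}\addcontentsline{toc}{section}{Open problems}

The proof of Theorem \ref{thm:sep} uses the regularity of the tree, because the exponent in \eqref{eq:dom} has to match the number of children. We do not know whether Theorem \ref{thm:trees} extends to non-monotone potentials, in the sense that $\mathscr U$ and $\mathscr N$ have disjoint closures on every tree of bounded degree.

By Theorem \ref{thm:sep}, a branch of glassy states which is continuously connected to the high-temperature state has an intermediate regime. By Theorem \ref{thm:A}, the part of such a path that consists of $A$-localized states may be entirely glassy. It would be interesting to have a criterion in terms of $\overline u$ and $A$ for general $q$.

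\section*{Appendix A: Non-extremal homogeneous chains are glassy}\addcontentsline{toc}{section}{Appendix A}

We justify our use of the word glassy. For the Potts model the following fact is proved in \cite{JL26}. We include a standard ergodicity argument for completeness.

Let $\mu$ be a homogeneous finite-state Markov chain Gibbs measure with positive transition matrix. Its extremal decomposition measure is the law of the tail-measurable kernel $\omega\mapsto\pi(\cdot|\omega)$ \cite[Theorem 7.26]{Ge11}, and is invariant under automorphisms. Suppose that it has an atom. The atoms of largest mass form a finite invariant set. So some non-trivial translation along a bi-infinite path fixes one of them, say $\nu$. The event $\{\pi(\cdot|\omega)=\nu\}$ is then invariant under this translation, up to a null set.

By the Markov property and the convergence of the powers of the transition matrix, $\mu$ is mixing under the translation. The event therefore has probability one, and $\mu=\nu$ is extremal.

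\end{document}
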